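\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal O}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\mJ}{\mathcal J}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
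\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Wild covers of log canonical singularities]{On the multiplicity of wild covers of log canonical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi\colon Y\to X$ be a finite Galois cover of normal varieties in characteristic $p>0$ whose ramification is absorbed by a log canonical boundary on $X$. We prove that a point of $Y$ of codimension $n$ and multiplicity $\mu$ can have wild inertia only if $p\le n^2(n+1)\mu$. The singularities of $Y$ are otherwise arbitrary, and the linear dependence on $\mu$ is optimal. Above this bound the trace map is surjective, so test ideals and multiplier ideals both transform as in characteristic zero. The same bound holds at fixed points of $\alpha_p$-actions. We also show that wild inertia is always detected by a divisorial valuation when $\mu<p$, and this is sharp. The proofs use neither resolution of singularities nor the minimal model program.
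\end{abstract}

\maketitle

\section{Introduction}

How singularities behave under a finite cover in characteristic $p>0$ depends on the trace map. Let $\pi\colon Y\to X$ be a finite separable morphism of normal varieties, let $\Delta_X$ be a $\Q$-divisor on $X$, and put $\Delta_Y=\pi^*\Delta_X-\Ram_\pi$. Schwede and Tucker \cite{ST} proved that the trace carries the test ideal $\tau(Y;\Delta_Y)$ onto $\tau(X;\Delta_X)$. If $\Tr\colon\pi_*\O_Y\to\O_X$ is surjective, they deduced that
\begin{equation}\label{eq:tau}
\pi_*\tau(Y;\Delta_Y)\cap K(X)=\tau(X;\Delta_X),
\end{equation}
which is the rule obeyed by multiplier ideals over $\mathbb C$. They then asked when the trace is surjective \cite[Question 7.1]{ST}, and showed that it is if $\Delta_Y\ge0$ and $(X,\Delta_X)$ is strongly $F$-regular.

One would like to replace strong $F$-regularity by a condition on discrepancies. In small characteristic this is impossible, since Artin found wild covers of rational double points for $p\le5$ \cite{Art}. For $p>5$, klt surfaces are strongly $F$-regular \cite{Hara}, and the local fundamental groups of klt threefolds are tame by work of Carvajal-Rojas and St\"abler \cite{CS}. In higher dimensions, precise criteria are known for linear actions of cyclic $p$-groups \cite{Yas,TY} and of $\alpha_p$ \cite{PRY}. Non-linear actions have produced many pathological examples \cite{Tot,Pos2}.

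In this paper we treat arbitrary actions on arbitrary normal varieties. For the trace map the outcome is the following.

\medskip
\noindent\textbf{Corollary \ref{cor:trace}.} \emph{Let $\pi\colon Y\to X$ be a finite Galois cover of normal $d$-dimensional varieties, with $(X,\Delta_X)$ log canonical and $\Delta_Y\ge0$. Suppose that every closed point of $Y$ has multiplicity at most $\mu$ and that $p>d^2(d+1)\mu$. Then the trace is surjective. Moreover, both test ideals and multiplier ideals transform under $\pi$ as in characteristic zero.}
\medskip

The bound involves neither the degree of $\pi$, nor the coefficients of $\Delta_X$, nor the Cartier index of $K_X+\Delta_X$. The corollary comes from a local statement, which also has an inseparable form.

\begin{mainthm}
Let $\pi\colon Y\to X$ be a finite morphism of normal varieties over an algebraically closed field of characteristic $p>0$, and let $(X,\Delta_X)$ be log canonical. Let $y\in Y$ be a point of codimension $n$ and multiplicity $\mu$. Assume one of the following.
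\begin{description}
\item[(Galois Case)] $X=Y/G$ for a faithful action of a finite group $G$, the inertia group of $y$ has order divisible by $p$, and $\pi^*\Delta_X\ge\Ram_\pi$.
\item[(Inseparable Case)] $X=Y/\alpha_p$ for an action given by a derivation $\delta\ne0$, the point $y$ is fixed, and $\pi^*\Delta_X\ge(p-1)\operatorname{div}(\delta)$.
\end{description}
Then
\[
p\le n^2(n+1)\,\mu .
\]
\end{mainthm}

Here $\operatorname{div}(\delta)$ is the divisorial part of the zero locus of $\delta$. When the action is free in codimension one, the condition on $\Delta_X$ just says that it is effective. We do not assume that $Y$ is Cohen--Macaulay or $\Q$-Gorenstein, or that its equations have any special form. There are examples with $\mu=p$, and examples with $\mu=1$ and $p$ close to $n^2/2$. So the dependence on $\mu$ is optimal, and the coefficient of $\mu$ has to grow at least quadratically in $n$ (Section \ref{sec:examples}).

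To prove the theorem we construct a divisor over $Y$ which is wildly ramified and has small log discrepancy. The mere existence of a wildly ramified divisor is already an issue, because tameness along valuations is weaker than surjectivity of the trace; see Kerz and Schmidt \cite{KS} for a comparison of such notions. We find the exact multiplicity at which the two conditions separate.

\medskip
\noindent\textbf{Corollary \ref{cor:KS}.} \emph{Let $\pi\colon Y\to X$ be a finite Galois cover of normal varieties such that every closed point of $Y$ has multiplicity less than $p$. Then the trace is surjective if and only if every divisorial valuation over $Y$ is tamely ramified over $X$.}
\medskip

The equivalence fails in multiplicity $p$, by Example \ref{ex:elliptic}.

Let us describe the construction in the Galois case. Let $\sigma$ be an inertia element of order $p$, let $\delta=\sigma-1$, and let $\n$ be the maximal ideal at $y$. For a linear action it is natural to blow up with weights that increase along the Jordan blocks of $\delta$. On a singular variety this idea meets two problems. First, the Jordan blocks may be long. We work modulo the integral closure of $\n^2$, where we show that their length is at most $n\mu$. Second, $\sigma$ may act trivially on the weighted tangent cone but non-trivially on the exceptional divisor of the normalized blow-up. We take the weights so close to one another that the normalization has degree less than $p$ along the exceptional locus, which rules this out.

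\begin{remark}
Our results fall short of the statement one would most like to have, namely a bound depending only on $n$ when $(X,\Delta_X)$ is klt. We do not prove this; see Question \ref{q:klt}. For log canonical pairs no such bound exists.
\end{remark}

\section{Notation, valuations, and log discrepancies}

\subsection{Conventions}
All varieties are defined over an algebraically closed field $k$ of characteristic $p>0$. A divisorial valuation $v=\ord_E$ always has value group $\Z$. Its valuation ring is $(\O_v,\m_v)$, with residue field $k(E)$.

\begin{setting}\label{set}
Let $\pi\colon Y\to X$ be a finite morphism of normal varieties with function fields $K\subseteq L$, of one of two kinds.
\begin{itemize}
\item In the \emph{Galois case}, $X=Y/G$ for a faithful action of a finite group $G$. We put $R_\pi=\Ram_\pi$.
\item In the \emph{inseparable case}, $\O_X=\ker\delta$ for a non-zero derivation $\delta$ of $\O_Y$ with $\delta^p=0$. We put $R_\pi=(p-1)\operatorname{div}(\delta)$.
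\end{itemize}
Let $\Delta_X$ be a $\Q$-divisor with $K_X+\Delta_X$ $\Q$-Cartier, and put $\Delta_Y=\pi^*\Delta_X-R_\pi$.
\end{setting}

In both cases $K_Y\sim\pi^*K_X+R_\pi$. In the inseparable case this is the formula of Rudakov and Shafarevich \cite{RS}, which is valid for rational $p$-closed derivations; see also \cite{Pos1}. We write $A_X$ and $A_Y$ for the log discrepancy functions of $(X,\Delta_X)$ and $(Y,\Delta_Y)$. Log canonicity of $(X,\Delta_X)$ means that $A_X\ge0$ on all divisorial valuations over $X$.

For a point $y\in Y$, not necessarily closed, we write $(S,\n,\kappa)$ for its local ring. We put $n=\dim S$, and $\mu=e(\n)$ is the Hilbert--Samuel multiplicity.

\begin{definition}
In the Galois case, $y$ is \emph{wild} if some $\sigma\in G$ of order $p$ fixes $y$ and acts trivially on $\kappa$. We then choose such a $\sigma$ and put $\delta=\sigma-1$. In the inseparable case, $y$ is \emph{wild} if $\delta(S)\subseteq\n$. For a divisorial valuation $v$ centered at a wild point, put
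\[
w(v)=\inf_{f\in L^*}v(\delta f/f).
\]
\end{definition}

At a wild point we have $n\ge1$, $\delta^p=0$ and $\delta(S)\subseteq\n$ in both cases. It follows that $\delta$ acts $\kappa$-linearly and nilpotently on $\n/\n^2$.

\subsection{Initial forms and logarithmic differentials}
Let $v=\ord_E$, and let $t$ be a uniformizer. The associated graded ring of $L$ is $\gr_vL=k(E)[t^{\pm1}]$. We write $\ini(f)$ for the initial form of $f\in L^*$, and $L_v=k(E)(t)$ for the fraction field of $\gr_vL$. In the Galois case, $w(v)>0$ holds exactly when $\sigma$ fixes $v$ and induces the identity of $L_v$.

Let $\Omega_v=\Omega_{\O_v/k}(\log E)$. This is a free $\O_v$-module of rank $\dim Y$ which contains $\dlog f$ for every $f\in L^*$, and
\begin{equation}\label{eq:omega}
\Omega_v\otimes k(E)=k(E)\cdot\dlog t\ \oplus\ \Omega_{k(E)/k}.
\end{equation}
Extending scalars to $L_v$ identifies \eqref{eq:omega} with $\Omega_{L_v/k}$, and sends $\dlog f$ to $\dlog\ini(f)$.

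\begin{lemma}\label{lem:tame}
Let $v$ be a divisorial valuation centered at $y$. Let $u_1,\dots,u_r\in S$ lift a separating transcendence basis of $\kappa/k$. Suppose that $x_1,\dots,x_n\in S\setminus\{0\}$ satisfy
\[
[L_v:\kappa(\ini x_1,\dots,\ini x_n)]<p .
\]
\begin{enumerate}
\item[(a)] The forms $\dlog u_j$ and $\dlog x_i$ are a basis of $\Omega_v$.
\item[(b)] If $\Delta_Y\ge0$, then $A_Y(v)\le\sum_iv(x_i)$.
\item[(c)] Suppose that $y$ is wild, and in the Galois case that $w(v)>0$. Then the infimum defining $w(v)$ is attained at one of the $u_j$ or $x_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
An extension of degree less than $p$ is separable. Hence the initial forms of the $u_j$ and $x_i$ are a separating transcendence basis of $L_v/k$. Part (a) follows from \eqref{eq:omega} and Nakayama's lemma.

For (b), take $K_Y$ to be the divisor of $\omega=du_1\wedge\dots\wedge du_r\wedge dx_1\wedge\dots\wedge dx_n$. Then $K_Y+\Delta_Y$ is an effective $\Q$-Cartier divisor near $y$. By (a) we have $1+\ord_E(\omega)=\sum v(x_i)$, and therefore
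\[
A_Y(v)=\sum v(x_i)-v(K_Y+\Delta_Y)\le\sum v(x_i).
\]

In the inseparable case, (c) follows from (a) because $\delta f/f=\langle\delta,\dlog f\rangle$. In the Galois case, put $w=w(v)$, and let $\lambda(f)\in k(E)$ be the residue of $t^{-w}\delta f/f$. Since $w>0$, we have $\lambda(fg)=\lambda(f)+\lambda(g)$. The map sending $f\in\O_v$ to the residue of $t^{-w}\delta f$ is a $k$-derivation that kills $\m_v$, so it descends to a derivation of $k(E)$. By \eqref{eq:omega}, this derivation and the value $\lambda(t)$ define a linear functional on $\Omega_v\otimes k(E)$ which sends $\dlog f$ to $\lambda(f)$ for all $f$. It is non-zero by the definition of $w$. So it is non-zero on a member of the basis in (a).
\end{proof}

\subsection{Log discrepancies under finite maps}
Let $v=\ord_E$ be a divisorial valuation over $Y$, and write $v|_K=e\,v'$ with $v'$ divisorial. Choose a normal proper birational model $X'\to X$ on which $v'$ is a divisor, and let $\pi'\colon Y'\to X'$ be its normalization in $L$. Let $\rho$ be the coefficient of $E$ in $R_{\pi'}$. We may choose canonical divisors with $K_{Y'}=\pi'^*K_{X'}+R_{\pi'}$ and push them forward to $X$ and $Y$. Comparing coefficients along $E$ then gives
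\begin{equation}\label{eq:hurwitz}
A_Y(v)=e\,A_X(v')+(\rho-e+1).
\end{equation}
The following estimate for the last term is standard; compare \cite{Tot,Pos1}.

\begin{proposition}\label{prop:different}
If $v$ is centered at a wild point and $w(v)>0$, then
\[
e\,A_X(v')\le A_Y(v)-(p-1)\,w(v).
\]
\end{proposition}

\begin{proof}
In the Galois case, $\rho$ is the exponent of the different \cite[Section 4.2]{ST}. Write $\epsilon_{L/K}=\rho-e+1$. This number is non-negative for every finite separable extension, and transitivity of the different gives $\epsilon_{L/K}=\epsilon_{L/M}+e_{L/M}\,\epsilon_{M/K}$ for $K\subseteq M\subseteq L$. To show that $\epsilon_{L/K}\ge(p-1)w(v)$, we may therefore assume that $K=L^\sigma$.

Now $v$ is the only extension of $v'$, and the degree is the prime $p$. So $\O_v=\O_{v'}[\theta]$, where $\theta$ is a uniformizer if $e=p$, and $\theta$ lifts a generator of the residue field extension if $e=1$. In either case $(p-1)v(\theta)=e-1$. Since $\sigma^i\theta/\theta\in1+\m_v^{w(v)}$ for all $i$, we get
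\[
\rho=\sum_{i=1}^{p-1}v(\sigma^i\theta-\theta)\ge e-1+(p-1)w(v).
\]

In the inseparable case, write $\delta=t^a\delta_1$, where $\delta_1$ is regular and non-vanishing at the generic point of $E$. Thus $\rho=(p-1)a$. If $\delta_1t\in\m_v$, then $\delta_1$ induces a non-zero derivation of $k(E)$. Hence $w(v)=a$, and the residue field extension has degree $p$, so $e=1$. If $\delta_1t$ is a unit, then $w(v)=a-1$, and $\delta_1f=0$ forces $p\mid v(f)$, so $e=p$. Either way $\rho-e+1=(p-1)w(v)$.
\end{proof}

\section{Rees valuations and multiplicity}

Let $I\subseteq S$ be an $\n$-primary ideal, and let $Z\to\Spec S$ be its normalized blow-up. Write $H=I\O_Z=\O_Z(-\sum b_EE)$. The $E$ are projective varieties of dimension $n-1$ over $\kappa$, and the valuations $\ord_E$ are the \emph{Rees valuations} of $I$. Put $d_E=(H|_E)^{n-1}$, computed over $\kappa$. We use two classical facts, for which see \cite{Ramanujam} and \cite[Chapter 10]{HS}:
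\begin{equation}\label{eq:rees}
e(I)=\sum_Eb_Ed_E,\qquad
\overline{I^m}=\{f\in S\mid \ord_E(f)\ge m\,b_E\text{ for all }E\}.
\end{equation}

\begin{lemma}\label{lem:bezout}
Let $v=\ord_E$ be a Rees valuation of $I$. Every generating set of $I$ contains elements $g_1,\dots,g_n$ with $v(g_i)=b_E$ whose initial forms are algebraically independent over $\kappa$. For any such elements,
\[
[L_v:\kappa(\ini g_1,\dots,\ini g_n)]\le b_Ed_E .
\]
\end{lemma}

\begin{proof}
We may take the generating set to be finite. The generators of value $b_E$ generate the ample line bundle $H|_E$, so they define a finite map from $E$ to a projective space. Their initial forms therefore generate a field of transcendence degree $n$ over $\kappa$. This proves the first assertion.

The $g_i$ define a dominant rational map $\varphi\colon E\dashrightarrow\PP^{n-1}_\kappa$. On the blow-up of its base ideal, the pull-back of $H|_E$ is $M+F$, with $M=\varphi^*\O(1)$ and $F$ effective. Both $M$ and $M+F$ are nef, so $\deg\varphi=M^{n-1}\le(M+F)^{n-1}=d_E$. Since $\ini g_1\in k(E)^*\cdot t^{b_E}$, the degree in the statement equals $b_E\deg\varphi$.
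\end{proof}

The next estimate replaces the embedding dimension in our argument. For other comparisons between multiplicity and the colength of integrally closed ideals, see \cite{MQS}.

\begin{proposition}\label{prop:length}
We have $\dim_\kappa\n/\overline{\n^2}\le n\mu$.
\end{proposition}

\begin{proof}
If $n=1$ then $S$ is a discrete valuation ring and the claim is clear, so let $n\ge2$. We use the notation above with $I=\n$. As $\kappa$ is infinite, $\n$ has a reduction $(z_1,\dots,z_n)$.

Fix a Rees valuation $v=\ord_E$, and write $b=b_E$ and $d=d_E$. The $z_i$ define a finite map $E\to\PP^{n-1}_\kappa$ of degree $d$. Let $P=\kappa[\ini z_1,\dots,\ini z_n]$, and let $\Gamma=\bigoplus_m\Gamma_{E,m}$ be the integral closure of $P$ in $\gr_vL$. It is a finite graded $P$-module. We claim that
\begin{equation}\label{eq:claim}
\dim_\kappa\Gamma_{E,m}\le nd\qquad\text{for }m<2b.
\end{equation}

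The $P$-module $\bigoplus_j\Gamma_{E,m+jb}$ defines a coherent sheaf $\mathcal M$ of rank at most $d$ on $\PP^{n-1}_\kappa$, and elements of $\Gamma_{E,m}$ give global sections of $\mathcal M$. Choose a $\kappa$-rational point $\xi$ at which $\mathcal M$ is locally free, and let $\fp\subseteq P$ be its homogeneous ideal. The space $\mathcal M_\xi/\m_\xi^2\mathcal M_\xi$ has dimension at most $nd$. So it suffices to show that no non-zero $\gamma\in\Gamma_{E,m}$ lies in $\fp^2\Gamma_\fp$.

Suppose that one does, and take its norm from $L_v$ to the fraction field of $P$. This extension has degree $bd$. The norm is a non-zero element of $P$, and it is homogeneous of degree $md$ in the variables $\ini z_i$. Extend the $\fp$-adic order valuation to an algebraic closure. Every conjugate of $\gamma$ has value at least $2$, because $\Gamma$ is integral over $P$. Hence the norm vanishes to order at least $2bd>md$ at $\xi$. This is impossible, and \eqref{eq:claim} follows.

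For $\lambda\in\Q$, let $F^\lambda$ be the ideal of $f\in S$ with $\ord_E(f)\ge\lambda b_E$ for all $E$. Define $F^{>\lambda}$ using strict inequalities. Then $F^1=\n$ and $F^2=\overline{\n^2}$. Suppose that $f\in F^\lambda$ and $\ord_E(f)=\lambda b_E$. A positive power of $\ini(f)$ lies in $\bigoplus_jH^0(E,H^j|_E)$, which is finite over $P$. Thus $\ini(f)\in\Gamma_{E,\lambda b_E}$, and we obtain an injection
\[
F^\lambda/F^{>\lambda}\hookrightarrow\bigoplus_{E:\ \lambda b_E\in\Z}\Gamma_{E,\lambda b_E}.
\]
Summing over $1\le\lambda<2$ and using \eqref{eq:claim} and \eqref{eq:rees} gives $\dim_\kappa\n/\overline{\n^2}\le\sum_Eb_E\cdot nd_E=n\mu$.
\end{proof}

\section{Constructing a wildly ramified divisor}

Throughout this section we are in Setting \ref{set} and $y$ is a wild point. We put $\ell=n\mu$.

\begin{remark}
The following case motivates our choice of weights. Suppose that $S$ is regular with parameters $x_0,\dots,x_{n-1}$, that $\delta x_j=x_{j+1}$ for $j<n-1$, and that $\delta x_{n-1}\in\n^2$. Give $x_j$ the weight $c+j$. If $c\ge n$, then $\delta$ raises the weight of every parameter, whatever the non-linear term $\delta x_{n-1}$ may be. The log discrepancy of the weighted blow-up is independent of $p$, while the loss in Proposition \ref{prop:different} is at least $p-1$. For $n=c=2$ the weights are $(2,3)$, which are familiar from nilpotent vector fields on surfaces. We are free to enlarge $c$, and this freedom is what lets us handle singular $S$.
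\end{remark}

\begin{lemma}\label{lem:nilpotent}
If $p>\mu$, then $\delta^\ell(\n)\subseteq\overline{\n^2}$.
\end{lemma}

\begin{proof}
It suffices to show that $\delta$ preserves $\overline{\n^2}$. Indeed, $\delta$ is then a nilpotent endomorphism of $\n/\overline{\n^2}$, which has dimension at most $\ell$ by Proposition \ref{prop:length}.

In the Galois case this is clear. In the inseparable case, let $v=\ord_E$ be a Rees valuation of $\n$. Choose $x_1,\dots,x_n\in\n$ of value $b_E$ as in Lemma \ref{lem:bezout}. Since $b_Ed_E\le\mu<p$, Lemma \ref{lem:tame}(c) applies. From $\delta(S)\subseteq\n$ we get $v(\delta x_i/x_i)\ge0$ and $v(\delta u_j/u_j)\ge0$. Hence $w(v)\ge0$, that is, $v(\delta f)\ge v(f)$ for all $f$. Now use \eqref{eq:rees}.
\end{proof}

\begin{theorem}\label{thm:divisor}
Let $c\ge\ell$ be an integer with $(1+\ell/c)^n\mu<p$. Then there is a divisorial valuation $v$ centered at $y$ such that $w(v)>0$ and, if $\Delta_Y\ge0$,
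\[
A_Y(v)\le n(c+\ell-1)\,w(v).
\]
\end{theorem}

\begin{proof}
Let $N>0$ be a common multiple of $c,c+1,\dots,c+\ell-1$, and consider the ideal
\[
I=\Big\langle\,(\delta^jf)^{N/(c+j)}\ \Big|\ f\in\n,\ 0\le j<\ell\,\Big\rangle\subseteq\n .
\]
It contains the $(N/c)$-th powers of the generators of a minimal reduction of $\n$. So $I$ is $\n$-primary, and
\begin{equation}\label{eq:eI}
e(I)\le(N/c)^n\mu .
\end{equation}
We will show that every Rees valuation $v=\ord_E$ of $I$ has the required properties.

Put $s=b_E/N>0$. We first observe that
\begin{equation}\label{eq:weights}
v(\delta^jf)\ge s(c+j)\qquad\text{for all }f\in\n\text{ and }0\le j\le\ell.
\end{equation}
For $j<\ell$ this holds by the definition of $I$. In particular $v(\n)\ge sc$. For $j=\ell$, Lemma \ref{lem:nilpotent} then gives $v(\delta^\ell f)\ge2sc\ge s(c+\ell)$.

Apply Lemma \ref{lem:bezout} to the given generators of $I$. We obtain elements $x_i=\delta^{j_i}f_i$, with $f_i\in\n$ and $0\le j_i<\ell$, whose initial forms are algebraically independent over $\kappa$ and which satisfy $v(x_i)=sa_i$ for $a_i=c+j_i$. Moreover, the degree $D_E=[L_v:\kappa(\ini x_1,\dots,\ini x_n)]$ satisfies
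\[
D_E\prod_{i=1}^n\frac N{a_i}\le b_Ed_E .
\]
Make such a choice for every $E$. Summing, and using \eqref{eq:rees} and \eqref{eq:eI}, we find
\begin{equation}\label{eq:degrees}
\sum_ED_E\le\Big(\frac{c+\ell}N\Big)^ne(I)\le\Big(1+\frac\ell c\Big)^n\mu<p .
\end{equation}
In particular Lemma \ref{lem:tame} applies to $v$ and $x_1,\dots,x_n$. By \eqref{eq:weights} and $\delta(S)\subseteq\n$,
\begin{equation}\label{eq:shift}
v(\delta x_i/x_i)\ge s,\qquad v(\delta u_j/u_j)\ge sc\ge s .
\end{equation}

In the Galois case we must check that $w(v)>0$ before we use Lemma \ref{lem:tame}(c). The automorphism $\sigma$ commutes with $\delta$ and preserves $\n$, so it preserves $I$ and permutes its Rees valuations. By \eqref{eq:degrees} there are fewer than $p$ of them, so $\sigma$ fixes $v$. The induced automorphism of $L_v$ has order $1$ or $p$. It is trivial on $\kappa$, and it fixes each $\ini x_i$ by \eqref{eq:shift}. Its order is therefore at most $D_E<p$, so it is the identity. Thus $w(v)>0$.

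In both cases, Lemma \ref{lem:tame}(c) and \eqref{eq:shift} now give $w(v)\ge s>0$. If $\Delta_Y\ge0$, then Lemma \ref{lem:tame}(b) yields
\[
A_Y(v)\le s\sum_ia_i\le n(c+\ell-1)\,w(v).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The hypotheses say that $y$ is wild and $\Delta_Y\ge0$. Suppose that $p>n^2(n+1)\mu$, and take $c=n\ell=n^2\mu$. Then $(1+\ell/c)^n\mu=(1+1/n)^n\mu\le(n+1)\mu<p$. Let $v$ be the valuation given by Theorem \ref{thm:divisor}. By Proposition \ref{prop:different},
\[
e\,A_X(v')\le\big(n^2(n+1)\mu-n-(p-1)\big)\,w(v)<0 .
\]
This contradicts the log canonicity of $(X,\Delta_X)$.
\end{proof}

\section{The trace map, test ideals, and multiplier ideals}

In this section $\pi\colon Y\to X=Y/G$ is Galois. For a $\Q$-divisor $B$ on $X$ put $B_Y=\pi^*B-\Ram_\pi$. When $K_X+B$ is $\Q$-Cartier, the multiplier ideal $\mJ(X;B)$ is defined by valuations. Its sections over an open set $U$ are the $f\in K$ with $v(f)+A_{X,B}(v)>0$ for every divisorial valuation $v$ centered in $U$.

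We recall a standard fact; compare \cite{KS}.

\begin{lemma}\label{lem:stabilizers}
The trace $\pi_*\O_Y\to\O_X$ is surjective if and only if no closed point of $Y$ is wild. In that case every divisorial valuation over $Y$ is tamely ramified over $X$.
\end{lemma}

\begin{proof}
Let $x\in X$ be a closed point with preimages $y_1,\dots,y_m$. For $u\in(\pi_*\O_Y)_x$ we have $\Tr(u)(x)=|G_{y_1}|\sum_iu(y_i)$. The values $u(y_i)$ can be prescribed freely, and the first assertion follows. The inertia group of a valuation fixes every closed point of its center. If no closed point is wild, this group has order prime to $p$, so the valuation is tamely ramified.
\end{proof}

\begin{corollary}\label{cor:trace}
Suppose that $\dim Y=d$, that $(X,\Delta_X)$ is log canonical, and that $\Delta_Y\ge0$. Suppose also that every closed point of $Y$ has multiplicity at most $\mu$ and that $p>d^2(d+1)\mu$. Then $\Tr(\pi_*\O_Y)=\O_X$, and the following hold.
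\begin{enumerate}
\item[(a)] For every $\Q$-divisor $B$ on $X$, we have $\pi_*\tau(Y;B_Y)\cap K=\tau(X;B)$. In particular, $(X,\Delta_X)$ is strongly $F$-regular if and only if $(Y,\Delta_Y)$ is.
\item[(b)] For every $B$ with $K_X+B$ $\Q$-Cartier,
\[
\Tr\big(\pi_*\mJ(Y;B_Y)\big)=\pi_*\mJ(Y;B_Y)\cap K=\mJ(X;B).
\]
\item[(c)] If $Y$ is Cohen--Macaulay, then so is $X$.
\end{enumerate}
\end{corollary}

\begin{proof}
The Main Theorem and Lemma \ref{lem:stabilizers} show that the trace is surjective. Part (a) is then the rule \eqref{eq:tau}, proved in \cite[Section 6.3]{ST}.

For (b), every divisorial valuation is tamely ramified, so $\rho=e-1$ in \eqref{eq:hurwitz}. Hence $A_{Y,B_Y}(v)=e\,A_{X,B}(v')$, which gives the second equality. The sheaf $\pi_*\mJ(Y;B_Y)$ is $G$-stable, so it contains the traces of its sections. Conversely, choose $u$ locally with $\Tr(u)=1$. Then $f=\Tr(uf)$ for every $f\in\pi_*\mJ(Y;B_Y)\cap K$.

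Finally, $f\mapsto\Tr(uf)$ locally splits the finite extension $\O_X\subseteq\pi_*\O_Y$, and (c) follows.
\end{proof}

Our second application involves no discrepancies.

\begin{corollary}\label{cor:KS}
Suppose that every closed point of $Y$ has multiplicity less than $p$. Then the trace is surjective if and only if every divisorial valuation over $Y$ is tamely ramified over $X$.
\end{corollary}

\begin{proof}
One direction is part of Lemma \ref{lem:stabilizers}. If the trace is not surjective, there is a wild closed point. Since $\mu<p$ there, Theorem \ref{thm:divisor} applies for $c\gg0$; the construction of $v$ and the proof that $w(v)>0$ make no use of $\Delta_X$. The inertia group of $v$ then contains $\sigma$, so $v$ is wildly ramified.
\end{proof}

\section{Sharpness and further questions}\label{sec:examples}

We first use a well-known cover to test the dependence on $\mu$.

\begin{example}\label{ex:elliptic}
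Let $C$ be an ordinary elliptic curve, and let $G\cong\Z/p$ act by translations. Let $\mathcal L'$ be a line bundle of degree one on $C'=C/G$, and let $\mathcal L$ be its pull-back to $C$. Put
\[
Y=\Spec\bigoplus_{m\ge0}H^0(C,\mathcal L^m),\qquad X=Y/G=\Spec\bigoplus_{m\ge0}H^0(C',\mathcal L'^m).
\]
Both vertices are simple elliptic singularities, hence log canonical. Their multiplicities are $p$ for $Y$ and $2$ for $X$. The action is free away from the vertex, which is wild. So the Main Theorem cannot hold with a bound that is sublinear in $\mu$, or with the multiplicity of $X$ in place of that of $Y$. Products with affine space give such examples for every $n\ge2$.

Moreover, $G$ acts freely on the minimal resolution of $Y$, which is the total space of a line bundle over $C$. Thus every divisorial valuation over $Y$ is unramified, although the trace is not surjective. Hence Corollary \ref{cor:KS} is sharp.
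\end{example}

\begin{example}
Let $\Z/p$ act on $\mathbb A^n$ by a single Jordan block, with $3\le n\le p$. The action is free in codimension one. Yasuda \cite{Yas} proved that the quotient is log canonical if and only if $n(n-1)/2\ge p-1$, and canonical if and only if $n(n-1)/2\ge p$. So the best coefficient of $\mu$ in the Main Theorem grows at least quadratically in $n$. Our coefficient is cubic, and we do not know the true order.
\end{example}

The cones in Example \ref{ex:elliptic} are not klt, and we know of no klt examples of fixed dimension with wild points for arbitrarily large $p$. This leads to the question left open in the introduction.

\begin{question}\label{q:klt}
In the Main Theorem, suppose that $(X,\Delta_X)$ is klt. Is $p$ bounded by an explicit function of $n$ alone?
\end{question}

By the Main Theorem, in any sequence of such covers with $n$ fixed and $p\to\infty$, the multiplicities at the wild points would have to grow at least linearly in $p$.

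\end{document}
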